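\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hardy--Adams inequalities for all exponents]{Hardy--Adams inequalities for all exponents on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and any rank, and let $0<\alpha<n$ and $p=n/\alpha$. We prove that the sharp Adams inequality on $W^{\alpha,p}(X)$ remains true when the full $L^p$ Poincar\'e term is subtracted from the norm. This was known for $p=2$, and for some integer orders on real hyperbolic spaces. We find all monotone integrands for which the inequality holds, and for $n\geq3$ we do the same for the shifts of the Laplace--Beltrami operator that leave no Poincar\'e term. We also obtain Hardy--Adams inequalities for gradients of odd order and on Damek--Ricci spaces.
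\end{abstract}

\maketitle

\section{Introduction}

A function with $\alpha$ derivatives in $L^{n/\alpha}$ on an $n$-dimensional manifold need not be bounded, but it is exponentially integrable. For $\alpha=1$ the best exponent was found by Moser \cite{Mo}. Adams \cite{Ad} found it for all integer orders on Euclidean domains of finite measure, and Fontana \cite{F} on compact manifolds. Throughout the paper $0<\alpha<n$, $p=n/\alpha$, $p'=p/(p-1)$ and
\[
\gamma(\alpha)=\frac{2^\alpha\pi^{n/2}\Gamma(\alpha/2)}{\Gamma((n-\alpha)/2)},\qquad \beta_0=\frac{n}{\omega_{n-1}}\gamma(\alpha)^{p'},
\]
where $\omega_{n-1}$ is the area of the unit sphere of $\mathbb R^n$.

Let $X$ be a Riemannian symmetric space of noncompact type, of dimension $n$, rank $l$ and pseudo-dimension $\nu$. Let $\rho$ be the half-sum of the positive roots, counted with multiplicity, and put
\[
L_\zeta=-\Delta-|\rho|^2+\zeta^2,\qquad \rho_p=2|\rho|\,\Big|\frac12-\frac1p\Big|,\qquad \Phi_p(t)=\sum_{j\geq p-1}\frac{t^j}{j!}.
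\]
Extending work of Li, Lu and Yang \cite{LLY} on real hyperbolic spaces, Bhowmik proved the following.

\begin{thm}[{\cite[Theorem 1.9]{Bh}}]\label{thm-Bh}
If $n\geq3$ and $\zeta>\rho_p$, then
\begin{equation}\label{Bh}
\int_X\Phi_p\big(\beta_0|u|^{p'}\big)\,dx\leq C\quad\text{whenever }\|L_\zeta^{\alpha/2}u\|_p\leq1,
\end{equation}
and $\beta_0$ cannot be increased.
\end{thm}

For $\zeta>\rho_p$ one has the Poincar\'e inequality $\|L_\zeta^{\alpha/2}u\|_p^p\geq(\zeta^2-\rho_p^2)^{n/2}\|u\|_p^p$, with best constant. A \emph{Hardy--Adams inequality} bounds the exponential integral when only the difference of the two sides is at most $1$. For $p=2$ such inequalities are due to Wang and Ye \cite{WY} in the disc, to Li, Lu and Yang \cite{LLY} on real hyperbolic spaces, to Lu and Yang \cite{LY} and Flynn, Lu and Yang \cite{FLY} on the other spaces of rank one, and to Bhowmik \cite[Theorem 1.13]{Bh} in any rank. These proofs depend on the Hilbert space structure.

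For $p\neq2$, the results we know concern the gradient $\nabla^m$ of integer order on real hyperbolic space. The case $m=1$ is due to Nguyen \cite{Ng1} and to Liang, Lu, Wang and Yang \cite{LLWY}; Do, Ganguly, Lam and Lu \cite{DGLL} recently subtracted a further weighted term in that case. Nguyen \cite{Ng2} treated $m\geq3$ when $n\geq2m+1$ and $p\geq2n/(n-1)$, with the Lebesgue measure of the ball in place of the hyperbolic volume, and left $m=2$ open.

We prove the Hardy--Adams inequality for every $p$ and every $X$, and we determine exactly which integrands are allowed. From now on $F:[0,\infty)\to[0,\infty)$ is a nondecreasing function. For $\mu>0$ consider the conditions
\begin{gather}
F(t)=O\big(e^{\beta_0t^{p'}}\big)\quad\text{as }t\to\infty,\tag{A}\\
\int_0^t\frac{F(s)}{s^{p+1}}\,ds=O\big(\log^{-\mu}(1/t)\big)\quad\text{as }t\to0.\tag{B$_\mu$}
\end{gather}
A function equal to $t^p\log^{-a}(1/t)$ near $0$ satisfies (B$_\mu$) exactly when $a\geq\mu+1$.

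\begin{thm}\label{thmA}
Let $n\geq2$ and $\D=L_{\zeta_1}^{\alpha_1/2}\cdots L_{\zeta_d}^{\alpha_d/2}$, where $\alpha_j>0$, $\sum\alpha_j=\alpha$ and $\zeta_j>\rho_p$. Put $\Lambda=\prod_j(\zeta_j^2-\rho_p^2)^{p\alpha_j/2}$ and let $\lambda\geq0$. Then
\[
\sup\Big\{\int_XF(|u|)\,dx:\ u\in W^{\alpha,p}(X),\ \|\D u\|_p^p-\lambda\|u\|_p^p\leq1\Big\}<\infty
\]
if and only if $F$ satisfies the following.
\begin{enumerate}
\item[(i)] For $\lambda<\Lambda$: {\rm(A)}, and $F(t)=O(t^p)$ as $t\to0$.
\item[(ii)] For $\lambda=\Lambda$: {\rm(A)} and {\rm(B$_1$)}.
\item[(iii)] For $\lambda>\Lambda$: $F=0$.
\end{enumerate}
\end{thm}

In particular, if $\zeta>\rho_p$ and $\|L_\zeta^{\alpha/2}u\|_p^p-(\zeta^2-\rho_p^2)^{n/2}\|u\|_p^p\leq1$, then
\[
\int_X\Big(\frac{|u|}{1+|u|}\Big)^p\,\frac{e^{\beta_0|u|^{p'}}}{\log^2(e+1/|u|)}\,dx\leq C,
\]
and the power of the logarithm cannot be lowered. Thus the bound in \eqref{Bh} holds under this weaker constraint when $p$ is not an integer. When $p$ is an integer, it is necessary and sufficient to drop the first term of $\Phi_p$. The choice $\zeta=|\rho|$, $\alpha=2$ settles the case left open in \cite{Ng2}. With $p=d=2$ we obtain \cite[Theorem 1.13]{Bh} without its restriction on how the order is split between the two factors.

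Next we treat the shifts excluded from Theorem \ref{thm-Bh}. Let $T=L_\zeta^{-\alpha/2}$ be the integral operator with the Bessel--Green--Riesz kernel, which exists if $\zeta>0$, or if $\zeta=0$ and $\alpha<\nu$. For $\zeta\leq\rho_p$ it is unbounded on $L^p$, so there is nothing to subtract. Put
\begin{equation}\label{qkappa}
q=\frac{2|\rho|}{|\rho|+\zeta},\qquad
\kappa=\begin{cases}\frac q2(\alpha-l-1)+\frac{l-1}2,&\zeta>0,\\ 2\alpha-\nu-1,&\zeta=0.\end{cases}
\end{equation}

\begin{thm}\label{thmB}
Let $n\geq3$ and $0\leq\zeta\leq\rho_p$, with $\alpha<\nu$ if $\zeta=0$. Then
\[
\sup\Big\{\int_XF(Tf)\,dx:\ f\geq0,\ \|f\|_p\leq1\Big\}<\infty
\]
if and only if $F$ satisfies the following.
\begin{enumerate}
\item[(i)] For $p>2$, and for $p=2$ with $n\geq\nu$: $F=0$. In these cases the infimum of $Tf$ over a unit ball can be arbitrarily large.
\item[(ii)] For $p=2$ with $n<\nu$: {\rm(A)} and {\rm(B$_{n-1}$)}.
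\item[(iii)] For $p<2$ and $\zeta=\rho_p$: {\rm(A)} and {\rm(B$_{n/2-1}$)}.
\item[(iv)] For $p<2$ and $\zeta<\rho_p$: {\rm(A)}, and $\int_0^{1/2}F(s)s^{-q-1}\log^\kappa(1/s)\,ds<\infty$.
\end{enumerate}
\end{thm}

Case (ii) occurs, for instance, on $SL(3,\mathbb R)/SO(3)$. If $p<2$, then $\Phi_p(\beta_0t^{p'})\asymp t^{p'}$ near $0$ and $p'>2\geq q$. So the two theorems give the exact range of Theorem \ref{thm-Bh}.

\begin{cor}
Let $n\geq3$ and $\zeta\geq0$, with $\alpha<\nu$ if $\zeta=0$. The inequality \eqref{Bh}, read for $u=Tf$, holds if and only if $p<2$ or $\zeta>\rho_p$.
\end{cor}

For even $m$, the gradient $\nabla^m=\Delta^{m/2}$ is covered by Theorem \ref{thmA}. For odd $m$, let $\nabla^m=\nabla\Delta^{(m-1)/2}$.

\begin{thm}\label{thmC}
Let $m<n$ be odd, $p=n/m$, and
\[
c_m=\frac{2|\rho|}p\Big(\frac{4|\rho|^2}{pp'}\Big)^{\frac{m-1}2},\qquad
\beta(n,m)=\frac n{\omega_{n-1}}\Big[\frac{2^m\pi^{n/2}\Gamma(\frac{m+1}2)}{\Gamma(\frac{n-m+1}2)}\Big]^{p'}.
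\]
Suppose that $F$ satisfies {\rm(B$_1$)}, and {\rm(A)} with $\beta(n,m)$ in place of $\beta_0$. Then $\int_XF(|u|)\,dx\leq C$ for all $u\in C_c^\infty(X)$ with $\|\nabla^mu\|_p^p-c_m^p\|u\|_p^p\leq1$. Neither $c_m$ nor $\beta(n,m)$ can be increased.
\end{thm}

\begin{rem}
Here we do not prove that (B$_1$) is necessary. Nor do our results contain the weighted improvement of \cite{DGLL}.
\end{rem}

The main step is Proposition \ref{transfer}, which bounds an $L^2$ energy of $f^{p/2}$ by the deficit of $f$ in the $L^p$ Poincar\'e inequality. It is a ground state representation in the spirit of Frank and Seiringer \cite{FS}, and it uses the Bregman divergence as Bogdan et al.\ \cite{BJLP} do for the Hardy inequality. The local estimate rests on the method of Adams \cite{Ad}. When nothing is subtracted, it follows from the general theory of Fontana and Morpurgo \cite{FM}; constraints with a remainder term were studied in the disc by Tintarev \cite{Ti}. Lemma \ref{herz} is a rearrangement form of the majorization principle of Herz \cite{He}; compare \cite{Io}. The mapping properties of $T$ between Lebesgue spaces, which Theorem \ref{thmB} refines, were studied by Cowling, Giulini and Meda \cite{CGM}.

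Section 2 collects the facts about $X$ that we use. Section 3 deals with the kernels, Section 4 with rearrangements of potentials, and Section 5 with the deficit. The theorems are proved in Section 6.

\section{Preliminaries on symmetric spaces}

The facts in this section can be found in \cite{H,AJ}. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for a two-sided bound.

\subsection{Notation}
Let $X=G/K$, with origin $o$. Let $|x|$ be the distance from $x$ to $o$, and $B_R=\{|x|<R\}$. The pseudo-dimension is $\nu=l+2|\Sigma_0^+|\geq3$, where $\Sigma_0^+$ is the set of indivisible positive roots. Scaling the metric leaves $\|\D u\|_p$ and $\|\nabla^mu\|_p$ unchanged, and only rescales the parameters and the measure. So we assume from now on that
\[
|\rho|=\tfrac12,\qquad\text{and hence}\qquad\rho_\sigma=|1/\sigma-1/2|.
\]

Write a point of the closed Weyl chamber as $Y=(y,z)$, where $y=2\rho(Y)$ is the coordinate in the direction of $\rho$ and $z\in\mathbb R^{l-1}$ is the orthogonal part. Then $y\asymp|Y|$. Let $J$ be the density in polar coordinates, and $\phi_0>0$ the basic spherical function, so that $L_0\phi_0=0$. For $|Y|\geq1$,
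\begin{equation}\label{Jphi}
J(Y)\lesssim e^y,\qquad\phi_0(\exp Y)\lesssim y^{(\nu-l)/2}e^{-y/2},
\end{equation}
and both bounds can be reversed in a cone $|z|\leq cy$. Consequently, for $R\geq1$,
\begin{equation}\label{phi0}
\phi_0(x)\lesssim e^{-c|x|},\qquad\int_{B_R}\phi_0^2\,dx\asymp R^\nu,\qquad|B_R|\lesssim e^{2R}.
\end{equation}

We identify $X$ with the solvable Iwasawa group $S=NA$. The metric is left invariant and $dx$ is a left Haar measure. The homomorphism $b(na)=2\rho(\log a)$ satisfies
\[
|\nabla b|=1,\qquad\Delta b=-1,\qquad\int f(xs)\,dx=e^{b(s)}\int f(x)\,dx.
\]
Thus $e^bdx$ is right invariant, and $R_s^\sigma f(x)=e^{-b(s)/\sigma}f(xs)$ is an isometry of $L^\sigma$. A kernel $k\geq0$ on $S$ acts by $f\mapsto\int k(s)f(xs)\,ds$; it is \emph{symmetric} if $k(s^{-1})=k(s)$. For real $w\in W^{1,2}(X)$, integration by parts gives
\begin{equation}\label{energy}
\E(w):=\int\big(|\nabla w|^2-\tfrac14w^2\big)dx=\int\big|\nabla w-\tfrac12w\nabla b\big|^2dx=\int|\nabla(e^{-b/2}w)|^2e^b\,dx.
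\end{equation}

\subsection{The heat semigroup}
Let $H_t$ denote both $e^{-tL_0}$ and its kernel, which is positive and symmetric. Since $e^{(1/2+z)b}$ is an eigenfunction of $L_0$,
\begin{equation}\label{laplace}
\int H_t(s)e^{(1/2+z)b(s)}ds=e^{tz^2},\qquad z\in\mathbb C.
\end{equation}
Hence $\|H_t\|_{L^\sigma\to L^\sigma}\leq e^{t\rho_\sigma^2}$, and $b$ maps the measure $H_t(s)e^{b(s)/2}ds$ to the Gaussian $\theta_t(y)\,dy$, where $\theta_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. We use the estimates
\begin{align}
H_t(x)&\lesssim t^{-n/2}e^{-|x|^2/5t}&&(t\leq1),\label{gauss}\\
H_t(x)&\lesssim t^{-\nu/2}\phi_0(x)&&(t\geq1),\label{heatup}\\
H_t(x)&\gtrsim t^{-\nu/2}\phi_0(x)&&(t\geq1,\ |x|^2\leq t).\label{heatlow}
\end{align}
The last two follow from \cite[Theorem 3.7]{AJ} and the bound $H_t(x)\leq H_t(o)\phi_0(x)$ given by the inversion formula. For $t\leq1$ and $|x|\leq2$ we have the classical expansion
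\begin{equation}\label{param}
H_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}+O\big(t^{1-n/2}e^{-|x|^2/5t}\big).
\end{equation}
It may be differentiated once in $x$, at the cost of a factor $t^{-1/2}$ in the error.

\section{Asymptotic estimates of the kernels}

Let $k_{\zeta,\alpha}$ be the kernel of $L_\zeta^{-\alpha/2}$. By \cite[Theorem 4.2.2]{AJ}, for $|x|\geq1$,
\begin{equation}\label{green}
k_{\zeta,\alpha}(x)\asymp
\begin{cases}|x|^{(\alpha-\nu-1)/2}\phi_0(x)e^{-\zeta|x|},&\zeta>0,\ \alpha>0,\\ |x|^{\alpha-\nu}\phi_0(x),&\zeta=0,\ 0<\alpha<\nu.\end{cases}
\end{equation}
With Harnack's inequality for $\phi_0$, this gives
\begin{equation}\label{harnack}
k_{\zeta,\alpha}(x^{-1}y)\asymp k_{\zeta,\alpha}(y)\qquad(|x|\leq1,\ |y|\geq2).
\end{equation}

Let $T$ be either $\D^{-1}$ or the operator of Theorem \ref{thmB}, and let $k$ be its kernel. Then $k=\int_0^\infty\psi(t)H_t\,dt$, where $\psi$ is the convolution of the functions $t^{\alpha_j/2-1}e^{-\zeta_j^2t}/\Gamma(\alpha_j/2)$ on $(0,\infty)$. Therefore
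\begin{equation}\label{psi}
e^{-t\max\zeta_j^2}\leq\Gamma(\alpha/2)\,t^{1-\alpha/2}\psi(t)\leq e^{-t\min\zeta_j^2}.
\end{equation}
For $T=\D^{-1}$ the range of $T$ on $L^p$ is $W^{\alpha,p}(X)$, and \eqref{laplace} gives
\begin{equation}\label{mass}
\int k(s)e^{b(s)/p}ds=\int_0^\infty\psi(t)e^{t\rho_p^2}dt=\Lambda^{-1/p}.
\end{equation}
As usual, $f^*$ is the nonincreasing rearrangement of $|f|$, and $f^{**}(t)=t^{-1}\int_0^tf^*$.

\begin{lem}\label{kernel}
{\rm(a)} The kernel $k$ is bounded outside $B_1$, and $k(x)\gtrsim e^{-C|x|}$. For some $\epsilon>0$ we have $k(x)=\gamma(\alpha)^{-1}|x|^{\alpha-n}(1+O(|x|^\epsilon))$ on $B_2$. For some $\epsilon_0>0$ and $\beta=\beta_0$,
\begin{equation}\label{kstar}
k^*(t)\leq(\beta t)^{-1/p'}(1+Ct^{\epsilon_0}),\qquad0<t\leq1.
\end{equation}
{\rm(b)} $T$ is bounded from $L^{\sigma_1}$ to $L^{\sigma_2}$ if $0\leq1/\sigma_1-1/\sigma_2<\alpha/n$ and $\min\zeta_j>\rho_{\sigma_1}$.
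\end{lem}

\begin{proof}
(a) By \eqref{psi} and \eqref{heatup}, the times $t\geq1$ contribute $O(1)$ to $k$. For $t\leq1$ insert \eqref{param} and $\psi(t)=t^{\alpha/2-1}(1+O(t))/\Gamma(\alpha/2)$. The main term, integrated over $(0,\infty)$, is the Riesz kernel $\gamma(\alpha)^{-1}|x|^{\alpha-n}$. The errors are $O(|x|^{\alpha-n+\epsilon})$ for $\epsilon<\min\{2,n-\alpha\}$. The bounds at infinity follow from \eqref{psi} and \eqref{green}. Since $|B_r|=\omega_{n-1}r^n(1+O(r))/n$ for small $r$, we get \eqref{kstar}.

(b) By \eqref{gauss} and Young's inequality, the norm of $H_t:L^{\sigma_1}\to L^{\sigma_2}$ is $\lesssim t^{-\frac n2(1/\sigma_1-1/\sigma_2)}$ for $t\leq1$. For $t\geq1$ it is $\lesssim e^{t\rho_{\sigma_1}^2}$, because $H_t=H_1H_{t-1}$. Now integrate against $\psi$.
\end{proof}

\begin{lem}\label{levels}
Let $k=k_{\zeta,\alpha}$ with $0\leq\zeta<1/2$, and let $q,\kappa$ be as in \eqref{qkappa}. For small $\tau$,
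\[
|\{k>\tau\}|\asymp\tau^{-q}\log^\kappa(1/\tau).
\]
Equivalently, $k^*(t)\asymp\Psi(t):=t^{-1/q}(\log t)^{\kappa/q}$ for $t\geq e$.
\end{lem}

\begin{proof}
Let $\zeta>0$ and $a=(\alpha-l-1)/2$. On the chamber $|Y|-y\asymp|z|^2/y$. So \eqref{Jphi} and \eqref{green} give $k\lesssim y^ae^{-y/q-c|z|^2/y}$ for $|Y|\geq1$, and $k\gtrsim y^ae^{-y/q}$ for $y$ large and $|z|\leq\sqrt y$. Let $y_\tau$ be the large solution of $y^ae^{-y/q}=\tau$. Outside $B_1$, the set $\{k>\tau\}$ lies in
\[
\{y\leq y_\tau+C,\ |z|^2\leq Cy_\tau(C+y_\tau-y)\},
\]
and it contains $\{y_\tau-C-1\leq y\leq y_\tau-C,\ |z|\leq\sqrt y\}$. By \eqref{Jphi} its measure is $\asymp e^{y_\tau}y_\tau^{(l-1)/2}=\tau^{-q}y_\tau^{aq+(l-1)/2}$, and $y_\tau\asymp\log(1/\tau)$.

For $\zeta=0$ take $a=\alpha-(\nu+l)/2$. Then $k\lesssim y^ae^{-y/2}$, with the reverse bound in the cone $|z|\leq cy$. The measure is now $\asymp e^{y_\tau}y_\tau^{l-1}=\tau^{-2}y_\tau^{2a+l-1}$.
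\end{proof}

\begin{lem}\label{gradker}
Let $m<n$ be odd and $p=n/m$. There is a symmetric kernel $\tilde k$ which satisfies \eqref{kstar} with $\beta=\beta(n,m)$, lies in $L^\sigma$ for $1<\sigma<p'$, and whose operator $\tilde T$ satisfies $|u|\leq\tilde T|\nabla^mu|$ for $u\in C_c^\infty(X)$. If $m=1$, $u$ may be any compactly supported Lipschitz function.
\end{lem}

\begin{proof}
Let $g=k_{1/2,m+1}$ be the kernel of $(-\Delta)^{-(m+1)/2}$ and put $\tilde k=|\nabla g|$. One integration by parts gives $|u|\leq\tilde T|\nabla^mu|$. The kernel is symmetric, since any two points are exchanged by an isometry. Arguing as in Lemma \ref{kernel} with the differentiated form of \eqref{param}, we find on $B_2$
\[
\tilde k(x)=\frac{\Gamma(\frac{n-m+1}2)}{2^m\pi^{n/2}\Gamma(\frac{m+1}2)}\,|x|^{m-n}\big(1+O(|x|^\epsilon)\big).
\]
Away from $o$ we have $\Delta^{(m+1)/2}g=0$, so interior estimates and \eqref{harnack} give $\tilde k\lesssim g$ outside $B_2$. There $g\lesssim y^Ce^{-y}$, so $\tilde k$ is bounded and lies in every $L^\sigma$, $\sigma>1$, on that set.
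\end{proof}

\section{Estimates for the rearrangements of potentials}

\subsection{Sets of small measure}
If $T$ has a symmetric kernel $k\geq0$, O'Neil's inequality \cite{On} states that
\begin{equation}\label{oneil}
(Tf)^{**}(t)\leq k^{**}(t)\int_0^tf^*+\int_t^\infty k^*f^*.
\end{equation}
Indeed, by the layer cake formula we may take $k$ and $f$ to be indicators of sets of measures $a$ and $a'$. The right side is then $\min\{a,a',aa'/t\}$, which clearly bounds the left side.

We also need Adams' lemma \cite[Lemma 1]{Ad}. Let $a(s,t)\geq0$ satisfy $a(s,t)\leq1$ for $0<s<t$ and $\sup_{t>0}(\int_{-\infty}^0+\int_t^\infty)a(s,t)^{p'}ds<\infty$. Then
\[
\int_0^\infty\exp\Big[\Big(\int_{\mathbb R}a(s,t)\Phi(s)\,ds\Big)^{p'}-t\Big]dt\leq C\qquad\text{for all }\Phi\geq0\text{ with }\|\Phi\|_{L^p(\mathbb R)}\leq1.
\]
We extend it to allow a lower order term in the constraint.

\begin{lem}\label{local}
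Let $T$ have a symmetric kernel satisfying \eqref{kstar}. Given $p_-\in(1,p)$ and $C_1\geq0$, there is $\delta\in(0,1)$ with the following property. Let $f_1\geq0$ be an $L^p$ function vanishing outside a set of measure $\delta$, let $V,C_2\geq0$, and suppose that
\[
\|f_1\|_p^p+V^p\leq1+C_1\|f_1\|_{p_-}^p,\qquad|u|\leq Tf_1+C_2\big(V+\|f_1\|_{p_-}\big).
\]
Then, with $C$ independent of $f_1$, $V$ and $u$,
\begin{equation}\label{localest}
\int_0^\delta\exp\big(\beta\,u^*(t)^{p'}\big)\,dt\leq C.
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\epsilon<\min\{\epsilon_0,p/p_--1\}$. For $s>0$ put $\phi(s)=(\delta e^{-s})^{1/p}f_1^*(\delta e^{-s})$, and let $\eta^p=\int_0^\infty e^{-\epsilon s}\phi^p\,ds$. Then $\|f_1\|_p^p=\int_0^\infty\phi^p$, and H\"older's inequality gives
\[
\|f_1\|_{p_-}^p=\Big(\int_0^\infty(\delta e^{-s})^{1-p_-/p}\phi^{p_-}ds\Big)^{p/p_-}\leq C\delta^{p/p_--1}\eta^p,
\]
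with $C$ independent of $\delta$. Choose $\delta$ so that $C_1C\delta^{p/p_--1}\leq1/4$. Define
\[
\Phi=(1-\tfrac12e^{-\epsilon s})^{1/p}\phi\ \text{ on }(0,\infty),\qquad\Phi=(V^p+\tfrac14\eta^p)^{1/p}\ \text{ on }(-1,0),
\]
and $\Phi=0$ elsewhere. Then $\int\Phi^p=\|f_1\|_p^p+V^p-\eta^p/4\leq1$. By \eqref{oneil} and \eqref{kstar},
\[
\beta^{1/p'}u^*(\delta e^{-t})\leq\int_0^t(1+Ce^{-\epsilon s})\phi\,ds+C\int_t^\infty e^{-(s-t)/p'}\phi\,ds+C(V+\eta).
\]
On $(0,\infty)$ we have $\phi\leq\Phi+e^{-\epsilon s}\phi$ and $\phi\leq2\Phi$. Moreover $\int_0^\infty e^{-\epsilon s}\phi\lesssim\eta$. So the right side is at most
\[
C\int_{-1}^0\Phi\,ds+\int_0^t\Phi\,ds+C\int_t^\infty e^{-(s-t)/p'}\Phi\,ds,
\]
and Adams' lemma gives \eqref{localest}.
\end{proof}

\subsection{Sets of large measure}
Let $I_j=[2^j,2^{j+1}]$. For $\mu>0$ put
\[
v^{[p]}(r)=e^{r/p}v^{**}(e^r),\qquad\|v\|_{p,\mu}=\Big(\sum_{j\geq0}2^{-j\mu}\sup_{r\in I_j}v^{[p]}(r)^p\Big)^{1/p}.
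\]
This is a norm. Since $v^{[p]}\leq\|v\|_p$, we have $\|v\|_{p,\mu}\lesssim\|v\|_p$. Hardy's inequality gives $\|v^{[p]}\|_{L^p(\mathbb R)}\lesssim\|v\|_p$. In the next lemma $p>1$ is arbitrary.

\begin{lem}\label{tail}
If $F$ satisfies {\rm(B$_\mu$)} and $\|v\|_{p,\mu}\leq M$, then $\int_e^\infty F(v^*(t))\,dt\leq C(F,M)$.
\end{lem}

\begin{proof}
Let $U_j=1+\sup_{I_j}v^{[p]}$. Then $\sum2^{-j\mu}U_j^p\leq C$, so $t_j:=U_je^{-2^j/p}\leq Ce^{-2^j/(2p)}$. The substitution $s=U_je^{-r/p}$ gives
\[
\int_{I_j}F(v^*(e^r))e^r\,dr\leq pU_j^p\int_0^{t_j}\frac{F(s)}{s^{p+1}}\,ds\lesssim2^{-j\mu}U_j^p.
\]
Now sum over $j$.
\end{proof}

\begin{lem}\label{herz}
For $g\geq0$ and $t,\tau>0$,
\[
(H_tg)^{**}(\tau)\leq\int_{\mathbb R}\theta_t(y)e^{-y/2}g^{**}(\tau e^{-y})\,dy.
\]
\end{lem}

\begin{proof}
Right translation by $s$ multiplies the distribution function of $g$ by $e^{b(s)}$. So the mean of $g(\cdot\,s)$ over a set of measure $\tau$ is at most $g^{**}(\tau e^{-b(s)})$. Integrate against $H_t(s)\,ds$ and use the description of $\theta_t$ after \eqref{laplace}.
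\end{proof}

\begin{lem}\label{lowfreq}
Let $1/2<\sigma<\nu/2$. If $v\in L^2$ and $g=L_0^{\sigma/2}e^{L_0/2}v\in L^2$, then
\[
\|v\|_\infty+\|v\|_{2,2\sigma-1}\lesssim\|g\|_2.
\]
\end{lem}

\begin{proof}
We claim that for $t,r\geq1$ and $|E|=e^r$,
\begin{equation}\label{EE}
\langle H_t\one_E,\one_E\rangle\lesssim|E|\min\{t^{-1/2},\,t^{-\nu/2}r^{\nu-1}\}.
\end{equation}
By Lemma \ref{herz} the left side is at most $|E|\int\theta_t(y)e^{-|y|/2}dy$, which gives the first bound. For the second, take $R=Cr$ with $C$ so large that $\phi_0\lesssim e^{-r}$ outside $B_R$. Then $\phi_0\lesssim R^\nu H_{R^2}+e^{-r}$ everywhere, by \eqref{heatlow}. Now \eqref{heatup} and the first bound show that the left side of \eqref{EE} is $\lesssim t^{-\nu/2}(R^{\nu-1}|E|+e^{-r}|E|^2)$. This proves the claim.

Let $v_j$ and $g_j$ be the spectral components of $v$ and $g$ for $L_0\in[4^{-j-1},4^{-j})$ if $j\geq1$, and for $L_0\geq1/4$ if $j=0$. Then $v=\sum v_j$, because $0$ is not an eigenvalue. We can write $v_j=H_{4^j/2}v_j'$ with $\|v_j'\|_2\lesssim2^{j\sigma}\|g_j\|_2$. Hence
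\[
\|v_j\|_\infty\leq H_{4^j}(o)^{1/2}\|v_j'\|_2\lesssim2^{j(\sigma-\nu/2)}\|g_j\|_2,
\]
and these bounds are summable. Also $\int_E|v_j|\leq\|v_j'\|_2\langle H_{4^j}\one_E,\one_E\rangle^{1/2}$. So for $r\in I_i$, \eqref{EE} gives
\[
v^{[2]}(r)\lesssim2^{i(\sigma-1/2)}\sum_j\|g_j\|_2\min\big\{2^{(j-i)(\sigma-1/2)},\,2^{(i-j)(\nu/2-\sigma)}\big\}.
\]
Young's inequality for sequences and $\sum\|g_j\|_2^2=\|g\|_2^2$ finish the proof.
\end{proof}

\begin{lem}\label{endpoint}
Let $n\geq3$, $p<2$, $\zeta=\rho_p$, $T=L_\zeta^{-\alpha/2}$ and $\mu=n/2-1$. Then $\|Tf\|_{p,\mu}\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
Let $f\geq0$ and $\|f\|_p=1$. The times $t\leq2$ contribute a function bounded in $L^p$. The rest is $\lesssim v:=\int_1^\infty t^{\alpha/2-1}e^{-\zeta^2t}H_tg\,dt$, where $g=H_1f$ is bounded in $L^p\cap L^\infty$. Since $\zeta=1/p-1/2$, Lemma \ref{herz} gives $v^{[p]}\leq\Theta*g^{[p]}$ on $\mathbb R$, where
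\[
\Theta(y)=e^{\zeta y}\int_1^\infty t^{\alpha/2-1}e^{-\zeta^2t}\theta_t(y)\,dt\lesssim(1+|y|)^{\alpha/2-1}e^{\zeta(y-|y|)}.
\]
This is the usual estimate for the one-dimensional Bessel kernel.

Let $r\in I_i$, and note that $\mu/p=\alpha/2-1/p>0$. Then
\[
\|\Theta(r-\cdot)\|_{L^{p'}(I_j)}\lesssim2^{i\mu/p}\,2^{-|i-j|/p'}.
\]
Indeed, for $j\leq i-2$ the function is $\lesssim2^{i(\alpha/2-1)}$ on $I_j$. For $|j-i|\leq1$ we use $(\alpha/2-1)p'>-1$, which is equivalent to $\mu>0$. For $j\geq i+2$ the norm is $\lesssim e^{-c2^j}$. Finally $g^{[p]}(y)\lesssim e^{y/p}$, so the half-line $y\leq1$ contributes $\lesssim r^{\alpha/2-1}$ to the convolution. Therefore
\[
2^{-i\mu/p}v^{[p]}(r)\lesssim2^{-i/p'}+\sum_j2^{-|i-j|/p'}\|g^{[p]}\|_{L^p(I_j)}.
\]
The right side is bounded in $\ell^p$ as a sequence in $i$.
\end{proof}

\section{The deficit in the $L^p$ Poincar\'e inequality}

Let $P$ denote a kernel on $S$, not necessarily symmetric, and also its operator. Assume that
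\begin{equation}\label{P}
\int P(s)e^{b(s)/p}ds=1,\qquad P(s)\gtrsim e^{-C|s|}.
\end{equation}
Then $P$ is an average of the isometries $R_s^p$, so the \emph{deficit}
\[
Q(f)=\|f\|_p^p-\|Pf\|_p^p
\]
is nonnegative. For $a,c\geq0$ let $D(a,c)=a^p-pac^{p-1}+(p-1)c^p$. Then
\begin{equation}\label{bregman}
D(a,c)\asymp(a^{p/2}-c^{p/2})^2.
\end{equation}
Indeed, both sides are homogeneous of degree $p$, and on the segment $a+c=1$ both vanish only at $a=c$, exactly to second order.

\begin{prop}\label{transfer}
Let $f\geq0$ be in $L^p$. Put $w=f^{p/2}$, $U=(Pf)^{p/2}$ and $W=H_1w$. Then
\begin{equation}\label{key}
\|w\|_2^2-\|W\|_2^2+\|U-W\|_2^2\lesssim Q(f).
\end{equation}
Consequently, for every $\sigma>2$,
\begin{equation}\label{key2}
\|U\|_{2,1}+\|w-W\|_2+\|W\|_\sigma\lesssim Q(f)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Integrating the three terms of $D$ separately, we get
\[
\iint D\big(R_s^pf(x),Pf(x)\big)\,dx\;P(s)e^{b(s)/p}ds=\|f\|_p^p-p\|Pf\|_p^p+(p-1)\|Pf\|_p^p=Q(f).
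\]
Now $(R_s^pf)^{p/2}=R_s^2w$. Also $P(s)e^{b(s)/p}\gtrsim H_1(s)e^{b(s)/2}$, by \eqref{P}, \eqref{gauss} and $|b(s)|\leq|s|$. So \eqref{bregman} and \eqref{laplace} give
\[
Q(f)\gtrsim\int\|R_s^2w-U\|_2^2\,H_1(s)e^{b(s)/2}ds=\|w\|_2^2-2\langle W,U\rangle+\|U\|_2^2.
\]
This is \eqref{key}.

For $\xi\geq0$, both $(1-e^{-\xi})^2$ and $\xi e^{-\xi}$ are at most $1-e^{-2\xi}$. By the spectral theorem and Lemma \ref{lowfreq} with $\sigma=1$, every $w\in L^2$ therefore satisfies
\begin{equation}\label{L2}
\|w-H_1w\|_2^2+\|H_1w\|_\infty^2+\|H_1w\|_{2,1}^2\lesssim\|w\|_2^2-\|H_1w\|_2^2.
\end{equation}
For $t\geq e$ we have $W^*(t)\lesssim(\log t/t)^{1/2}\|W\|_{2,1}$. Hence $\|W\|_\sigma\lesssim\|W\|_\infty+\|W\|_{2,1}$ for $\sigma>2$. Finally $\|U\|_{2,1}\lesssim\|W\|_{2,1}+\|U-W\|_2$, and \eqref{key2} follows.
\end{proof}

From now on $p_-<p<p_+$ are exponents close to $p$ with $1/p_-+(p-1)/p_+=1$. For $u_0,u_1\geq0$, the inequality $(a+c)^p\leq a^p+Ca^{p-1}c+Cc^p$ and H\"older's inequality give
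\begin{equation}\label{holder}
\|u_0+u_1\|_p^p\leq\|u_0\|_p^p+C\|u_0\|_{p_+}^{p-1}\|u_1\|_{p_-}+C\|u_1\|_p^p.
\end{equation}

\begin{prop}\label{split}
Suppose also that $P:L^{\sigma_1}\to L^{\sigma_2}$ is bounded for $p_-\leq\sigma_1\leq\sigma_2\leq p_+$. Let $T:L^{p_+}\to L^\infty$ be a bounded operator with a symmetric kernel satisfying \eqref{kstar}. Then there are $\delta\in(0,1)$ and $C$ such that \eqref{localest} holds whenever $|u|\leq Tf$, where $0\leq f\in L^p$ and $Q(f)\leq1$.
\end{prop}

\begin{proof}
Let $0\leq f_0\in L^p$. By \eqref{key2}, $f_0\leq f'+f''$ with $f',f''\geq0$ and $\|f'\|_p+\|f''\|_{p_+}\lesssim Q(f_0)^{1/p}$. It follows that
\begin{equation}\label{f0}
\|Pf_0\|_{p_+}\lesssim Q(f_0)^{1/p},\qquad\|f_0\|_{p_+}\lesssim Q(f_0)^{1/p}+\|f_0\|_\infty.
\end{equation}
For the second bound, replace $f'$ by $\min\{f',\|f_0\|_\infty\}$.

Let $f=f_0+f_1$ with $f_0,f_1\geq0$ and $f_0f_1=0$. Apply \eqref{holder} to $Pf_0$ and $Pf_1$, and then use \eqref{f0} and Young's inequality:
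\[
\|Pf\|_p^p\leq\|Pf_0\|_p^p+\tfrac12Q(f_0)+C_1\|f_1\|_{p_-}^p.
\]
Since $Q(f)\leq1$, this yields
\[
\|f_1\|_p^p+\tfrac12Q(f_0)\leq1+C_1\|f_1\|_{p_-}^p,
\]
where $C_1$ does not depend on the splitting.

Take $\delta$ from Lemma \ref{local}. Choose a set $E$ of measure $\delta$ with $f\geq f^*(\delta)$ on $E$ and $f\leq f^*(\delta)$ off $E$. Put $f_1=f\one_E$ and $V^p=Q(f_0)/2$. Then $\|f_0\|_\infty\leq\delta^{-1/p_-}\|f_1\|_{p_-}$. So \eqref{f0} gives $\|Tf_0\|_\infty\lesssim V+\|f_1\|_{p_-}$, and Lemma \ref{local} applies.
\end{proof}

The next lemma supplies functions with small deficit. Put $S_t=e^{-t\rho_p^2}H_t$.

\begin{lem}\label{test}
For $R\geq2$, let $w_R$ be the positive multiple of $\phi_0(x)(1-|x|/R)_+$ with $\|w_R\|_2=1$, and let $f_R=w_R^{2/p}$. Then
\[
\E(w_R)\lesssim R^{-2},\qquad1-\langle S_tf_R,f_R^{p-1}\rangle\lesssim(1+t)^2R^{-2}\quad(t>0).
\]
\end{lem}

\begin{proof}
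Since $L_0\phi_0=0$, we have $\E(\phi_0\eta)=\int\phi_0^2|\nabla\eta|^2$. So the first bound follows from \eqref{phi0}.

The measures $\pi_t=S_t(s)e^{b(s)/p}ds$ form a convolution semigroup of probability measures on $S$. By \eqref{gauss} and $|ss'|\leq|s|+|s'|$, we have $\int|s|^2d\pi_t\lesssim(1+t)^2$. By \eqref{bregman},
\[
p\big(1-\langle S_tf_R,f_R^{p-1}\rangle\big)=\iint D(R_s^pf_R,f_R)\,dx\,d\pi_t(s)\lesssim\int\|R_s^2w_R-w_R\|_2^2\,d\pi_t(s).
\]
Let $h=e^{-b/2}w_R$, and let $s(\tau)$ be the unit speed geodesic from $o$ to $s$. Then $|h(xs)-h(x)|\leq\int_0^{|s|}|\nabla h|(xs(\tau))\,d\tau$. The right invariance of $e^bdx$ and \eqref{energy} now give
\[
\|R_s^2w_R-w_R\|_2=\|h(\cdot\,s)-h\|_{L^2(e^bdx)}\leq|s|\,\E(w_R)^{1/2},
\]
which proves the second bound.
\end{proof}

\section{Proofs of the theorems}

We begin with the necessary conditions common to Theorems \ref{thmA} and \ref{thmB}; in the latter, $\lambda=0$. A \emph{test function} is a bounded, compactly supported $f\geq0$ with $\|f\|_p^p\leq1+\lambda\|Tf\|_p^p$.

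\begin{lem}\label{nec}
Suppose that $\int F(Tf)\,dx\leq M$ for all test functions.
\begin{enumerate}
\item[(a)] $F$ satisfies {\rm(A)}, and $F(t)=O(t^p)$ as $t\to0$.
\item[(b)] If $\inf_{B_1}Tf$ is unbounded over the test functions, then $F=0$.
\item[(c)] Let $\mu>0$. Suppose that for all large $R$ there is a test function with $\int_{B_R\cap\{Tf\leq1\}}(Tf)^p\,dx\gtrsim R^{\mu+1}$. Then $F$ satisfies {\rm(B$_\mu$)}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g(y)=|y|^{-\alpha}$ for $r<|y|<1$, and $g=0$ elsewhere. Then $\|g\|_p^p=\omega_{n-1}\log(1/r)+O(1)$. For $|x|<r<|y|<1$, Lemma \ref{kernel} gives
\[
k(x^{-1}y)\geq\gamma(\alpha)^{-1}|y|^{\alpha-n}\big(1-Cr/|y|-C|y|^\epsilon\big).
\]
So $Tg\geq\gamma(\alpha)^{-1}\omega_{n-1}\log(1/r)-C$ on $B_r$. For small $r$, the test function $f=g/\|g\|_p$ therefore has $\beta_0(Tf)^{p'}\geq n\log(1/r)-C$ on $B_r$. Since $|B_r|\asymp r^n$, this proves (A).

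Next let $f$ be any test function and $\Omega$ a compact set containing its support. Take $N$ disjoint left translates of $\Omega$, and let $\tilde f$ be $N^{-1/p}$ times the sum of the corresponding translates of $f$. Then $\|\tilde f\|_p=\|f\|_p$ and $\|T\tilde f\|_p\geq\|Tf\|_p$, so $\tilde f$ is a test function. Hence $N\int_\Omega F(N^{-1/p}Tf)\leq M$. Letting $\Omega$ increase to $X$ and taking $N=\lfloor\tau^{-p}\rfloor$, we obtain
\begin{equation}\label{scale}
\int_XF(\tau Tf)\,dx\leq2M\tau^p,\qquad0<\tau\leq1.
\end{equation}
With a fixed $f\neq0$ this completes (a). With $\tau=t/\inf_{B_1}Tf\to0$ it gives $F(t)=0$ for every $t>0$, which is (b).

For (c) put $u=Tf$ and $\Omega=\{e^{-2R}\leq u\leq1\}$. Since $|B_R|\lesssim e^{2R}$, we still have $\int_\Omega u^p\gtrsim R^{\mu+1}$. Integrating \eqref{scale} against $\tau^{-p-1}d\tau$ over $[e^{-4R},1]$ gives
\[
\int_\Omega u^p\int_{e^{-4R}u}^u\frac{F(s)}{s^{p+1}}\,ds\,dx\leq8MR.
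\]
The inner interval contains $[e^{-4R},e^{-2R}]$, so the integral of $F(s)s^{-p-1}$ over the latter is $\lesssim R^{-\mu}$. Summing over $R,2R,4R,\dots$ gives (B$_\mu$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Sufficiency.} Let $\lambda\leq\Lambda$ and $P=\Lambda^{1/p}T$. By \eqref{mass} and Lemma \ref{kernel}, $P$ satisfies \eqref{P}, and the hypotheses of Proposition \ref{split} hold when $p_\pm$ are close to $p$. Let $u$ satisfy the constraint and put $f=|\D u|$. Then $|u|\leq Tf$ and $Q(f)\leq1$, so \eqref{localest} holds with $\beta=\beta_0$. In particular $u^*(\delta)\leq C$. Hence (A) gives
\begin{equation}\label{head}
\int_0^eF(u^*(t))\,dt\leq C,\qquad\text{and also}\qquad\int_{\{|u|>C\}}|u|^p\,dx\leq C.
\end{equation}

It remains to bound $\int_e^\infty F(u^*)$. If $\lambda<\Lambda$, then $(\Lambda-\lambda)\|u\|_p^p\leq1$, and $F(u^*(t))\lesssim u^*(t)^p$ for $t\geq e$. If $\lambda=\Lambda$, then \eqref{key2} gives $\||u|^{p/2}\|_{2,1}\leq C$. The function $F(s^{2/p})$ satisfies (B$_1$) with exponent $2$ in place of $p$, so Lemma \ref{tail} applies.

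\emph{Necessity.} Lemma \ref{nec}(a) settles case (i). By \eqref{mass}, $P$ is the average of the $S_t$ against the probability density $\Lambda^{1/p}\psi(t)e^{t\rho_p^2}$, which decays exponentially. So Lemma \ref{test} and H\"older's inequality give
\[
\|Pf_R\|_{L^p(B_R)}\geq\langle Pf_R,f_R^{p-1}\rangle\geq1-CR^{-2},\qquad Q(f_R)\lesssim R^{-2}.
\]
If $\lambda>\Lambda$ and $R$ is large, every positive multiple of $f_R$ is a test function, and Lemma \ref{nec}(b) gives $F=0$. If $\lambda=\Lambda$, then $f=cR^{2/p}f_R$ is a test function and $\int_{B_R}(Tf)^p\gtrsim R^2$. The set $\{Tf>1\}$ contributes $O(1)$, by the sufficiency part applied to $t^p\one_{\{t>1\}}$. So Lemma \ref{nec}(c) gives (B$_1$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{levels}, $k\in L^{p'}(X\setminus B_2)$ if and only if $p'>q$, or $p'=q$ and $\kappa<-1$. If $p<2$, then $p'>2\geq q$. If $p=2$, then $\zeta=0$, $q=p'$ and $\kappa+1=n-\nu$. If $p>2$, then $q\geq p'$, with equality only for $\zeta=\rho_p$, and in that case
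\[
\kappa+1=\frac{p'}{2p}(n-l-1)\geq0.
\]
So integrability fails exactly in case (i). In that case duality gives test functions supported outside $B_2$ with $\int kf$ arbitrarily large. By \eqref{harnack}, $Tf\gtrsim\int kf$ on $B_1$. Lemma \ref{nec}(b) now proves (i).

\emph{Sufficiency in {\rm(ii)--(iv)}.} Let $\|f\|_p\leq1$ and $u=Tf$. Split $f=f_0+f_1$ at the level $f^*(\delta)$, as in Proposition \ref{split}. Then
\[
\|Tf_0\|_\infty\leq\|k\|_{L^1(B_2)}\|f_0\|_\infty+\|k\|_{L^{p'}(X\setminus B_2)}\|f_0\|_p.
\]
So Lemma \ref{local} applies with $C_1=0$ and $V=\|f_0\|_p$, and \eqref{head} follows from (A). It remains to bound $\int_e^\infty F(u^*)$.

In case (ii), the times $t\leq1$ contribute to $u$ a function bounded in $L^2$. The functions $v=\int_1^Nt^{\alpha/2-1}H_tf\,dt$ satisfy $\|L_0^{\alpha/2}e^{L_0/2}v\|_2\lesssim1$, uniformly in $N$. Since $1/2<\alpha=n/2<\nu/2$, Lemma \ref{lowfreq} and monotone convergence give $\|u\|_{2,n-1}\lesssim1$. Now use Lemma \ref{tail}. In case (iii) use Lemmas \ref{endpoint} and \ref{tail}.

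In case (iv) we have $p<q\leq2$. The Kunze--Stein phenomenon \cite{Co}, with interpolation and duality, gives $L^p(G)*L^\sigma(G)\subset L^\sigma(G)$ continuously for $p<\sigma<p'$. Fix $p<q_1<q<q_2<p'$ and $t\geq e$. Write $k=k\one_{B_1}+k_1+k_2$, where $k_1$ and $k_2$ are the parts of $k$ outside $B_1$ on which $k>\Psi(t)$ and $k\leq\Psi(t)$. Lemma \ref{levels} gives $\|k_i\|_{q_i}\lesssim t^{1/q_i}\Psi(t)$. Therefore
\[
u^{**}(t)\lesssim t^{-1/p}+t^{-1/q_1}\|k_1\|_{q_1}+t^{-1/q_2}\|k_2\|_{q_2}\lesssim\Psi(t).
\]
By a change of variables, the integral condition in (iv) is equivalent to $\int_e^\infty F(c\Psi(t))\,dt<\infty$, for any fixed $c>0$. This proves sufficiency.

\emph{Necessity in {\rm(ii)--(iv)}.} Condition (A) follows from Lemma \ref{nec}(a). In case (iv), take a multiple $f$ of $\one_{B_1}$. By \eqref{harnack}, $(Tf)^*(t)\gtrsim\Psi(t)$ for large $t$, which gives the integral condition.

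In case (iii), Lemma \ref{test} gives $\langle S_tf_R,f_R^{p-1}\rangle\geq1/2$ for $t\leq cR$ and $R$ large. Hence $\langle Tf_R,f_R^{p-1}\rangle\gtrsim R^{\alpha/2}$, and $\int_{B_R}(Tf_R)^p\gtrsim R^{n/2}$. In case (ii), the spectral theorem gives $\langle H_tw_R,w_R\rangle\geq1-t\E(w_R)\geq1/2$ for $t\leq cR^2$. Hence $\langle Tw_R,w_R\rangle\gtrsim R^\alpha$, and $\int_{B_R}(Tw_R)^2\gtrsim R^n$. In both cases the set where the potential exceeds $1$ contributes $O(1)$, by the sufficiency part. Lemma \ref{nec}(c) gives (B$_{n/2-1}$) and (B$_{n-1}$) respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $a_t$ be the unit speed one-parameter subgroup of $A$ with $b(a_t)=t$, and put
\[
P_1f(x)=\frac1p\int_0^\infty f(xa_{-t})\,dt.
\]
Then $P_1$ is bounded on every $L^\sigma$, $1\leq\sigma<\infty$, and $|v|\leq pP_1|\nabla v|$ for compactly supported Lipschitz $v$. As in Theorem \ref{thmA}, it suffices to prove \eqref{localest} with $\beta=\beta(n,m)$, together with $\||u|^{p/2}\|_{2,1}\leq C$.

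Let first $m\geq3$. Put $P_2=(pp')^{-(m-1)/2}(-\Delta)^{-(m-1)/2}$ and $P=P_2P_1$. The kernel of $P$ is $p^{-1}\int_0^\infty P_2(sa_t)e^{-t}dt$. It satisfies \eqref{P}, by \eqref{laplace} and Lemma \ref{kernel}(a) for the order $m-1$. The mapping properties required in Proposition \ref{split} follow from Lemma \ref{kernel}(b). With $f=|\nabla^mu|$ we have $c_m|u|\leq Pf$, so $Q(f)\leq1$. Also $|u|\leq\tilde Tf$, and $\tilde T:L^{p_+}\to L^\infty$ is bounded by Lemma \ref{gradker}. Propositions \ref{split} and \ref{transfer} give the two bounds.

Let now $m=1$, so that $p=n\geq2$. Replacing $u$ by $|u|$, we work with compactly supported Lipschitz functions $u\geq0$. Put $Q_1(u)=\|\nabla u\|_p^p-p^{-p}\|u\|_p^p$ and $Z=p^{-1}u\nabla b$. By convexity of $t^{p/2}$,
\[
|\nabla u|^p-|Z|^p\geq p|Z|^{p-2}\langle Z,\nabla u-Z\rangle+\tfrac p2|Z|^{p-2}|\nabla u-Z|^2.
\]
The first term on the right has integral zero, because $\Delta b=-1$. So \eqref{energy} gives $\E(w)\lesssim Q_1(u)$ for $w=u^{p/2}$. By the spectral theorem, the right side of \eqref{L2} and $\|w-H_1w\|_{W^{1,2}}^2$ are both $\lesssim\E(w)$. With the Sobolev embedding, this gives
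\[
\|u^{p/2}\|_{2,1}^2+\|u\|_{p_+}^p\lesssim Q_1(u).
\]
For $\delta\in(0,1)$ put $u_0=\min\{u,u^*(\delta)\}$, $u_1=u-u_0$ and $f_1=|\nabla u_1|$. Then $f_1$ vanishes outside a set of measure $\delta$. The boundedness of $P_1$ and the Sobolev embedding give $\|u_1\|_{p_-}+\|u_1\|_p\lesssim\|f_1\|_{p_-}$. Applying the last display to $u_0$ and using \eqref{holder}, we get
\[
\|f_1\|_p^p+\tfrac12Q_1(u_0)\leq1+C_1\|f_1\|_{p_-}^p,
\]
with $C_1$ independent of $\delta$. Moreover $u\leq\tilde Tf_1+u^*(\delta)$, and $u^*(\delta)\leq\delta^{-1/p_+}\|u_0\|_{p_+}\lesssim\delta^{-1/p_+}Q_1(u_0)^{1/p}$. So Lemma \ref{local} gives \eqref{localest}.

The constant $\beta(n,m)$ is sharp even when nothing is subtracted, as shown by Adams' test functions placed in a small geodesic ball \cite{Ad,F}. For $c_m$, recall that $S$ is amenable. Smoothing almost invariant functions by a right convolution, we find $g\in C_c^\infty(S)$ of norm $1$ in $L^p(e^bdx)$ whose left invariant derivatives of orders $1,\dots,m$ are arbitrarily small in that norm. Since $|\nabla^me^{b/p}|=c_me^{b/p}$, the function $u=e^{b/p}g$ has $\|u\|_p=1$ and $\|\nabla^mu\|_p\leq c_m+o(1)$. For any constant larger than $c_m$, all multiples of such a $u$ satisfy the constraint, and the inequality fails.
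\end{proof}

\begin{rem}
It is asked in \cite{Bh} whether Adams inequalities hold on Damek--Ricci spaces. These are solvable groups with a homomorphism $b$ as in Section 2, where $2|\rho|$ is the homogeneous dimension. The facts listed in Section 2 hold on them with $l=1$ and $\nu=3$, by \cite{ADY}, and \eqref{green} follows by integrating the two-sided heat kernel estimate proved there. The kernels $k$ and $\tilde k$ are radial, hence symmetric. The proofs of Theorems \ref{thmA} and \ref{thmC} use nothing else about $X$, so both theorems hold on every Damek--Ricci space.
\end{rem}

\end{document}
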